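\documentclass{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ACH}{\mathcal{ACH}^{k,\alpha}_n}
\newcommand{\ACE}{\mathcal{ACE}^{k,\alpha}_n}
\newcommand{\tr}{\mathrm{tr}^1_\infty}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nul}{\mathrm{null}}

\title[The integer degree for self-expanders]{A short construction of the integer degree for asymptotically conical self-expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

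\begin{abstract}
Bernstein and Wang proved that the map sending an asymptotically conical self-expander to its asymptotic cone has, wherever it is proper, an integer degree in which each self-expander is counted according to the parity of its Morse index. We give a short proof of this theorem. Beyond the charts that define the manifold of self-expanders, the main tools are the maximum principle, the spectral theorem and Sard's theorem.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{self-expander} is a properly embedded hypersurface $\Sigma\subset\Real^{n+1}$ whose mean curvature vector and position vector are related by
\begin{equation}\label{ExpanderEqn}
\mathbf{H}_\Sigma-\frac{\xx^\perp}{2}=\mathbf{0}.
\end{equation}
Equivalently, the hypersurfaces $\sqrt{t}\,\Sigma$, $t>0$, move by mean curvature. When $\Sigma$ is asymptotic to a cone, this flow comes out of the cone, and it is natural to count the self-expanders asymptotic to a given cone. As \eqref{ExpanderEqn} is the Euler--Lagrange equation of $\int_\Sigma e^{|\xx|^2/4}\,d\mathcal{H}^n$, each of them has a Morse index, which supplies a sign for the count.

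The setting is that of Bernstein and Wang \cite{BWBanach}; we recall it in Section \ref{NotationSec}. Fix integers $n,k\geq 2$, a number $\alpha\in(0,1)$ and an asymptotically conical hypersurface $\Gamma\in\ACH$, whose asymptotic cone has link $\mathcal{L}(\Gamma)$. The asymptotically conical embeddings of $\Gamma$ with self-expanding image, taken modulo reparameterizations that fix infinity, form a smooth Banach manifold $\ACE(\Gamma)$. The trace at infinity defines a smooth Fredholm map of index $0$,
$$
\Pi\colon\ACE(\Gamma)\to C^{k,\alpha}(\mathcal{L}(\Gamma);\Real^{n+1}),\qquad \Pi([\ff])=\tr[\ff].
$$
Its values lie in the set $\mathcal{V}^{k,\alpha}_{\mathrm{emb}}(\Gamma)$ of maps whose homogeneous extension of degree one is an embedding. We give a new proof of the main theorem of \cite{BWDegree}.

\begin{thm}[Bernstein--Wang]\label{MainThm}
Let $\Gamma\in\ACH$. Suppose that $\mathcal{U}\subset\ACE(\Gamma)$ is open, that $\mathcal{V}\subset\mathcal{V}^{k,\alpha}_{\mathrm{emb}}(\Gamma)$ is open and connected, and that $\Pi|_{\mathcal{U}}\colon\mathcal{U}\to\mathcal{V}$ is proper. Then the integer
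$$
\deg(\Pi|_{\mathcal{U}},\varphi)=\sum_{[\ff]\in\mathcal{U}\cap\Pi^{-1}(\varphi)}(-1)^{\ind([\ff])}
$$
is the same for all regular values $\varphi\in\mathcal{V}$ of $\Pi|_{\mathcal{U}}$.
\end{thm}

The model for this result is White's degree for compact critical points of elliptic functionals \cite{WhiteEI}. See \cite{WhiteDegree} for a recent version for compact minimal submanifolds, and \cite{BamlerChen} for a degree for expanding Ricci solitons. The only earlier proof of Theorem \ref{MainThm} that we know is the one in \cite{BWDegree}. Like that proof, ours follows White's plan of orienting the curve of solutions that lies over a generic path of cones. The obstacle is that the weights $e^{|\ff|^2/4}$ of nearby parameterizations $\ff$ need not be comparable. In \cite[Sections 3--6]{BWDegree} this is overcome by constructing new charts, in which the reduced equation is formally a gradient, and by proving concentration and perturbation estimates for eigenfunctions. Three observations make those steps unnecessary.

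First, the substitution $w=e^{|\ff|^2/8}u$ turns the second variation into the form of a Schr\"odinger operator with potential $|\ff|^2/16+O(1)$. These potentials are comparable even though the weights are not. All the second variations thus become a norm continuous family of forms on one Hilbert space (Lemma \ref{FormLem}).

Second, the original charts of \cite{BWBanach} suffice. Over a generic path the nullity is at most one, so the reduced equation is a scalar equation. To read off the index from it one needs no gradient structure, only the positivity of one integral, whose integrand is a square at the center of the chart (Proposition \ref{IndexProp}).

Third, the orientations given by two charts can be compared by one integration by parts with no term at infinity. So the sharp asymptotics of Jacobi fields from \cite{Bernstein}, which enter the construction of the charts in \cite{BWBanach}, are not needed again. A crude Gaussian bound is enough (Lemma \ref{DecayLem}).

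The individual tools are known. The substitution is classical, and Cheng and Zhou \cite{ChengZhou} used it on a fixed self-expander to show that the drift Laplacian has discrete spectrum. Deruelle and Schulze \cite[Theorem 2.1]{DeruelleSchulze} used barriers to prove the sharp decay of approximate Jacobi fields for smoother cones. Proposition \ref{IndexProp} plays the role of \cite[Proposition 4]{WhiteEI} and \cite[Theorem 6.3]{BWDegree}, and is an exchange of stability statement in the spirit of Crandall and Rabinowitz \cite{CR}. No result proved in \cite{BWDegree} is used.

\section{Notation and background}\label{NotationSec}
Numbered statements in \cite{BWBanach,BWDegree,DeruelleSchulze} refer to the arXiv versions.

\subsection{Asymptotically conical embeddings}
Full definitions are in \cite[Sections 2 and 3]{BWBanach}; we list the properties that we use. A hypersurface $\Gamma\in\ACH$ is properly embedded and of class $C^{k,\alpha}$, and its blow-downs converge in $C^k_{loc}(\Real^{n+1}\setminus\set{\mathbf{0}})$ to the cone over a closed $C^{k,\alpha}$ hypersurface $\mathcal{L}(\Gamma)\subset\mathbb{S}^n$. In particular, $\Gamma$ has polynomial volume growth. Let $\rho=1+|\xx|$ on $\Gamma$, and consider the Banach spaces
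$$
\mathcal{X}=C^{k,\alpha}_1\cap C^k_{1,\mathrm{H}}(\Gamma;\Real^{n+1}),\qquad \mathcal{Y}=C^{k,\alpha}(\mathcal{L}(\Gamma);\Real^{n+1}).
$$
The elements $\ff$ of $\mathcal{X}$ are asymptotically homogeneous of degree one, and the norm of $\mathcal{X}$ dominates
$$
\sup_\Gamma\left(\rho^{-1}|\ff|+|\nabla_\Gamma\ff|+\rho|\nabla^2_\Gamma\ff|\right).
$$
The \emph{trace at infinity} is the bounded linear map $\tr\colon\mathcal{X}\to\mathcal{Y}$ given by
\begin{equation}\label{TraceEqn}
\tr[\ff](\omega)=\lim\frac{\ff(p)}{|\xx(p)|}\quad\mbox{as }|\xx(p)|\to\infty\mbox{ and }\frac{\xx(p)}{|\xx(p)|}\to\omega.
\end{equation}

The embeddings in $\mathcal{X}$ with trace in $\mathcal{V}^{k,\alpha}_{\mathrm{emb}}(\Gamma)$ form an open set $\ACH(\Gamma)\subset\mathcal{X}$. For $\ff$ in this set we identify functions on $\ff(\Gamma)$ with functions on $\Gamma$ by means of $\ff$. We write $g_\ff$, $\mu_\ff$, $\nn_\ff$, $A_\ff$ and $\mathbf{H}_\ff$ for the metric, volume measure, unit normal, second fundamental form and mean curvature vector. The metric $g_\ff$ is comparable to $g_\Gamma$, the function $1+|\ff|$ is comparable to $\rho$, and $\rho|A_\ff|$ is bounded, all with constants that are locally uniform in $\ff$. Moreover, as $\ff\to\ff_0$ in $\ACH(\Gamma)$, and with the normals chosen consistently,
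\begin{equation}\label{UniformEqn}
\left(\rho^{-1}\ff,\ g_\ff,\ \nn_\ff,\ \rho A_\ff\right)\to\left(\rho^{-1}\ff_0,\ g_{\ff_0},\ \nn_{\ff_0},\ \rho A_{\ff_0}\right)\quad\mbox{uniformly on }\Gamma.
\end{equation}

We call $\ff\in\ACH(\Gamma)$ \emph{stationary} if $\ff(\Gamma)$ is a self-expander; the image is then smooth. The space $\ACE(\Gamma)$ consists of the classes $[\ff]$ of stationary maps, where $\ff$ is identified with $\ff\circ\phi$ for each diffeomorphism $\phi$ of $\Gamma$ that \emph{fixes infinity}. This means that $\xx\circ\phi\in\ACH(\Gamma)$ and $\xx\circ\phi-\xx=o(\rho)$.

\subsection{The Jacobi operator}
Let $\ff$ be stationary and $\Sigma=\ff(\Gamma)$. Write $r=|\xx|$ on $\Sigma$, so that $r=|\ff|$ on $\Gamma$. The Jacobi operator and the weighted inner product are
$$
L_\Sigma=\Delta_\Sigma+\frac12\xx\cdot\nabla_\Sigma+|A_\Sigma|^2-\frac12,\qquad B_\Sigma[u,v]=\int_\Sigma uv\,e^{r^2/4}\,d\mathcal{H}^n.
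$$
The \emph{Morse index} $\ind(\ff)=\ind([\ff])$ is the supremum of the dimensions of the subspaces of $C^2_c(\Sigma)$ on which $Q_\Sigma[u]=-B_\Sigma[u,L_\Sigma u]$ is negative definite. The \emph{nullity} $\nul(\ff)$ is the dimension of the space of Jacobi fields that fix the asymptotic cone,
$$
\mathcal{K}(\ff)=\set{u\in C^2_{loc}(\Sigma)\colon L_\Sigma u=0,\ u=o(r)\mbox{ as }r\to\infty}.
$$

For any $\ff\in\ACH(\Gamma)$ let $\Xi[\ff]=\mathbf{H}_\ff-\frac12(\ff\cdot\nn_\ff)\nn_\ff$. At a stationary map, the linearization of this operator is given by the standard formula (cf. \cite[Proposition 4.2]{BWBanach})
\begin{equation}\label{LinearizationEqn}
D\Xi(\ff)\mathbf{w}=L_\Sigma(\mathbf{w}\cdot\nn_\ff)\,\nn_\ff.
\end{equation}
We also record that, by \eqref{ExpanderEqn},
\begin{equation}\label{RadiusEqn}
\nabla_\Sigma r^2=2\xx^\top,\qquad \Delta_\Sigma r^2=2n+|\xx^\perp|^2.
\end{equation}

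\subsection{The smooth dependence theorem}
The smooth structure of $\ACE(\Gamma)$, which is needed to state Theorem \ref{MainThm}, is given by the following local description. It is the only theorem about self-expanders that we quote, and it makes no reference to the Morse index.

\begin{thm}[{\cite[Theorem 7.1 and Section 7]{BWBanach}}]\label{ChartThm}
Let $\ff_0$ be stationary and $\varphi_0=\tr[\ff_0]$. There is a $C^{k,\alpha}$ unit vector field $\vv\colon\Gamma\to\Real^{n+1}$ with $\inf_\Gamma|\vv\cdot\nn_{\ff_0}|>0$ for which the following holds. Let $\mathcal{K}_\vv$ be the finite-dimensional space $(\vv\cdot\nn_{\ff_0})^{-1}\mathcal{K}(\ff_0)$. On a neighborhood of $(\varphi_0,0)$ in $\mathcal{Y}\times\mathcal{K}_\vv$ there are smooth maps $F$, with values in $\ACH(\Gamma)$, and $G$, with values in $\mathcal{K}_\vv$, such that:
\begin{enumerate}
\item\label{TraceItem} $\tr[F[\varphi,\kappa]]=\varphi$.
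\item\label{CenterItem} $F[\varphi_0,0]=\ff_0$, and $D_2F(\varphi_0,0)\kappa=\kappa\vv$ for all $\kappa\in\mathcal{K}_\vv$.
\item\label{EquationItem} $\vv\cdot\Xi[F[\varphi,\kappa]]=G[\varphi,\kappa]$.
\item\label{RankItem} $D_1G(\varphi_0,0)$ is surjective and $D_2G(\varphi_0,0)=0$.
\item\label{ChartItem} The map $(\varphi,\kappa)\mapsto[F[\varphi,\kappa]]$ is a diffeomorphism from a neighborhood of $(\varphi_0,0)$ in $G^{-1}(0)$ onto a neighborhood of $[\ff_0]$ in $\ACE(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{rem}
These are the maps $F_\vv$ and $G_\vv$ of \cite{BWBanach}, transferred from $\ff_0(\Gamma)$ to $\Gamma$ by composition with $\ff_0$. They are not the modified maps of \cite[Theorem 3.1]{BWDegree}. Item \eqref{EquationItem} holds by their construction, as is recalled in \cite[Remark 3.3]{BWDegree}, and Item \eqref{ChartItem} is how the charts are defined.
\end{rem}

In these charts $\Pi$ is the projection $(\varphi,\kappa)\mapsto\varphi$, and the tangent space of $G^{-1}(0)$ at $(\varphi_0,0)$ is $\ker D_1G(\varphi_0,0)\times\mathcal{K}_\vv$. Hence
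\begin{equation}\label{ImageEqn}
\ker D\Pi([\ff_0])\cong\mathcal{K}_\vv,\qquad \mathrm{Im}\,D\Pi([\ff_0])=\ker D_1G(\varphi_0,0).
\end{equation}
In particular, $[\ff_0]$ is a regular point of $\Pi$ if and only if $\nul(\ff_0)=0$.

\section{Fast decay of approximate Jacobi fields}\label{DecaySec}
The following barrier argument supplies all the decay that we need.

\begin{lem}\label{DecayLem}
Let $\Sigma$ be a self-expander with $(1+r)^2|A_\Sigma|^2\leq K$, and let $0\leq\beta\leq\frac14$. If $u\in C^2_{loc}(\Sigma)$ satisfies
$$
u=o(r),\qquad |u|\leq M(1+r),\qquad |L_\Sigma u|\leq Me^{-\beta r^2},
$$
then $|u|\leq CMe^{-\beta r^2}$, where $C=C(n,K)$.
\end{lem}

\begin{proof}
Let $\mathscr{L}=\Delta_\Sigma+\frac12\xx\cdot\nabla_\Sigma$. By \eqref{RadiusEqn}, $\mathscr{L}r^2=2n+r^2$, and so
$$
\mathscr{L}e^{-\beta r^2}=-\beta\left(2n+r^2-4\beta|\xx^\top|^2\right)e^{-\beta r^2}\leq0,\qquad \mathscr{L}r\leq\frac nr+\frac r2.
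$$
Let $R=2(n+K)$. On $\set{r\geq R}$ we have $|A_\Sigma|^2\leq\frac14$ and
$$
L_\Sigma e^{-\beta r^2}\leq-\frac14e^{-\beta r^2},\qquad L_\Sigma(1+r)\leq\frac{n+K}{r}-\frac12\leq0.
$$
Let $C=(1+R)e^{R^2/4}\geq4$ and, for $\epsilon>0$, let
$$
z=\pm u-CMe^{-\beta r^2}-\epsilon(1+r).
$$
Then $z<0$ on $\set{r\leq R}$ and outside a compact set, while $L_\Sigma z\geq0$ on $\set{r\geq R}$. At a positive maximum of $z$ we would have $L_\Sigma z\leq(|A_\Sigma|^2-\frac12)z<0$, which is impossible. Hence $z\leq0$, and we let $\epsilon\to0$.
\end{proof}

\section{Index and nullity}\label{IndexSec}
In this section we move all the second variations to the fixed Hilbert space
$$
W=\set{w\in W^{1,2}_{loc}(\Gamma)\colon\Vert w\Vert^2=\int_\Gamma\left(|\nabla_\Gamma w|^2+\rho^2w^2\right)d\mathcal{H}^n<\infty}.
$$
Cutting off and mollifying shows that $C^2_c(\Gamma)$ is dense in $W$. The inclusion $W\subset L^2(\Gamma)$ is compact, by Rellich's theorem and because $\rho$ is proper.

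Let $\ff$ be stationary and $\Sigma=\ff(\Gamma)$. For a function $u$ on $\Sigma$ write $\hat u=e^{r^2/8}u$. A direct computation using \eqref{RadiusEqn} gives
\begin{equation}\label{ConjugateEqn}
\widehat{L_\Sigma u}=\Delta_\Sigma\hat u-V_\ff\,\hat u,
\end{equation}
where
\begin{equation}\label{PotentialEqn}
V_\ff=\frac{\Delta_\Sigma r^2}{8}+\frac{|\nabla_\Sigma r^2|^2}{64}+\frac12-|A_\Sigma|^2=\frac{|\ff|^2}{16}+\frac{n+2}{4}+\frac{|\mathbf{H}_\ff|^2}{4}-|A_\ff|^2.
\end{equation}
Accordingly, we define
$$
(w,w')_\ff=\int_\Gamma ww'\,d\mu_\ff,\qquad q_\ff[w,w']=\int_\Gamma\left(g_\ff^{-1}(dw,dw')+V_\ff\,ww'\right)d\mu_\ff,
$$
and $q_\ff[w]=q_\ff[w,w]$. Thus $B_\Sigma[u,v]=(\hat u,\hat v)_\ff$, and $Q_\Sigma[u]=q_\ff[\hat u]$ for $u\in C^2_c(\Sigma)$.

\begin{lem}\label{FormLem}
For stationary $\ff$ with image $\Sigma$ the following hold:
\begin{enumerate}
\item\label{ContinuityItem} The form $q_\ff$ is bounded on $W$, and depends continuously on $\ff$ in the norm of bounded bilinear forms.
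\item\label{GreenItem} If $u\in C^2_{loc}(\Sigma)$, $u=o(r)$ and $L_\Sigma u=O(e^{-r^2/5})$, then $\hat u\in W$ and
$$
q_\ff[\hat u,w]=-\big(\widehat{L_\Sigma u},w\big)_\ff\quad\mbox{for all }w\in W.
$$
\item\label{SplitItem} There are $c>0$ and a $q_\ff$-orthogonal splitting $W=\mathcal{N}\oplus\mathcal{Z}\oplus\mathcal{P}$ such that $q_\ff\leq-c\Vert\cdot\Vert^2$ on $\mathcal{N}$, $q_\ff=0$ on $\mathcal{Z}$ and $q_\ff\geq c\Vert\cdot\Vert^2$ on $\mathcal{P}$. Moreover, $\dim\mathcal{N}=\ind(\ff)$ and $\dim\mathcal{Z}=\nul(\ff)$, and both are finite.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{UniformEqn} and \eqref{PotentialEqn}, the coefficients $g_\ff^{-1}$, $\rho^{-2}V_\ff$ and $d\mu_\ff/d\mathcal{H}^n$ are bounded and depend continuously on $\ff$ in the supremum norm. This is Item \eqref{ContinuityItem}.

In Item \eqref{GreenItem}, Lemma \ref{DecayLem} gives $u=O(e^{-r^2/5})$. As $\frac15>\frac18$, both $\rho\hat u$ and $\widehat{L_\Sigma u}$ lie in $L^2$. For a compactly supported cutoff function $\eta$, \eqref{ConjugateEqn} gives
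$$
q_\ff[\eta\hat u]=\int_\Gamma\left(|\nabla_\Sigma\eta|^2\hat u^2-\eta^2\hat u\,\widehat{L_\Sigma u}\right)d\mu_\ff.
$$
Let $\eta$ increase to $1$ with $|\nabla_\Sigma\eta|\leq1$. As $V_\ff$ is bounded below, we obtain $\nabla_\Sigma\hat u\in L^2$, so $\hat u\in W$. The stated identity holds for $w\in C^2_c(\Gamma)$ by \eqref{ConjugateEqn}, and hence for all $w\in W$.

For Item \eqref{SplitItem}, observe that $q_\ff+\lambda(\cdot,\cdot)_\ff$ is an equivalent inner product on $W$ when $\lambda$ is large. As $W\subset L^2$ is compact, the spectral theorem gives an orthogonal basis of $W$ consisting of eigenfunctions of $-\Delta_\Sigma+V_\ff$, with eigenvalues tending to $+\infty$. Let $\mathcal{N}$, $\mathcal{Z}$ and $\mathcal{P}$ be the closed spans of those with negative, zero and positive eigenvalue. They satisfy the stated inequalities, and $\dim\mathcal{N}$ is the index of $q_\ff$ on $W$. This equals the index of $q_\ff$ on the dense subspace $C^2_c(\Gamma)$, which is $\ind(\ff)$.

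It remains to see that $u\mapsto\hat u$ maps $\mathcal{K}(\ff)$ onto $\mathcal{Z}$. It maps into $\mathcal{Z}$ by Item \eqref{GreenItem}. Conversely, any $w\in\mathcal{Z}$ is a smooth solution of $\Delta_\Sigma w=V_\ff w$ on $\Sigma$. Choose $m>0$ with $|w|\leq m$ on the compact set $\set{V_\ff\leq0}$. Then
$$
0=q_\ff[w,(w-m)_+]=\int_{\set{w>m}}\left(|\nabla_\Sigma w|^2+V_\ff\,w(w-m)\right)d\mu_\ff.
$$
The integrand is positive, so $w\leq m$. Likewise $w\geq-m$, and therefore $e^{-r^2/8}w\in\mathcal{K}(\ff)$.
\end{proof}

\begin{cor}\label{StabilityCor}
Let $\ff_0$ be stationary, with splitting $W=\mathcal{N}_0\oplus\mathcal{Z}_0\oplus\mathcal{P}_0$. There is a $c_0>0$ such that, for all stationary $\ff$ near $\ff_0$,
\begin{equation}\label{DefiniteEqn}
q_\ff\leq-c_0\Vert\cdot\Vert^2\mbox{ on }\mathcal{N}_0,\qquad q_\ff\geq c_0\Vert\cdot\Vert^2\mbox{ on }\mathcal{P}_0,
\end{equation}
and
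\begin{equation}\label{SemicontEqn}
\ind(\ff_0)\leq\ind(\ff)\leq\ind(\ff)+\nul(\ff)\leq\ind(\ff_0)+\nul(\ff_0).
\end{equation}
\end{cor}

\begin{proof}
Items \eqref{ContinuityItem} and \eqref{SplitItem} of Lemma \ref{FormLem} give \eqref{DefiniteEqn}, and hence the first inequality in \eqref{SemicontEqn}. For the last one, $q_\ff\leq0$ on a subspace of dimension $\ind(\ff)+\nul(\ff)$, and this subspace meets $\mathcal{P}_0$ only in $0$.
\end{proof}

\section{The index near a self-expander of nullity one}\label{NullityOneSec}
Let $\ff_0$ be stationary with $\nul(\ff_0)=1$, and apply Theorem \ref{ChartThm}. Fix a generator $\kappa$ of $\mathcal{K}_\vv$. We regard $F[\varphi,\tau\kappa]$ as a function of $(\varphi,\tau)\in\mathcal{Y}\times\Real$, and define a real function $\gamma$ by
$$
G[\varphi,\tau\kappa]=\gamma(\varphi,\tau)\,\kappa.
$$
To each zero $(\varphi,\tau)$ of $\gamma$ near $(\varphi_0,0)$ we associate the stationary map $\ff=F[\varphi,\tau\kappa]$, its image $\Sigma$, and the two functions
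$$
u=\partial_\tau F\cdot\nn_\ff,\qquad h=\frac{\kappa}{\vv\cdot\nn_\ff}.
$$
Differentiating Item \eqref{EquationItem} of Theorem \ref{ChartThm} and using \eqref{LinearizationEqn} gives
\begin{equation}\label{KeyEqn}
L_\Sigma u=(\partial_\tau\gamma)\,h.
\end{equation}

\begin{prop}\label{IndexProp}
At every zero of $\gamma$ sufficiently close to $(\varphi_0,0)$, the functions $u$ and $h$ are $O(e^{-r^2/5})$, one has $B_\Sigma[u,h]>0$, and
$$
\ind(\ff)=\begin{cases}\ind(\ff_0)+1&\mbox{if }\partial_\tau\gamma>0,\\ \ind(\ff_0)&\mbox{if }\partial_\tau\gamma\leq0.\end{cases}
$$
\end{prop}

\begin{proof}
Below, $c$ and $C$ denote positive constants that do not depend on the zero $(\varphi,\tau)$. By Item \eqref{RankItem} of Theorem \ref{ChartThm}, we may take $|\partial_\tau\gamma|$ as small as we like.

Apply Lemma \ref{DecayLem} on $\ff_0(\Gamma)$, with $\beta=\frac14$, to the Jacobi field $(\vv\cdot\nn_{\ff_0})\kappa$. This gives $|\kappa|\leq Ce^{-|\ff_0|^2/4}$. By \eqref{UniformEqn}, for $\ff$ near $\ff_0$ we have $|\vv\cdot\nn_\ff|\geq c$ and $|\ff|^2/5\leq|\ff_0|^2/4+1$. Hence $|h|\leq Ce^{-|\ff|^2/5}$.

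Next, $\partial_\tau F$ is bounded in $\mathcal{X}$, and its trace is zero by Item \eqref{TraceItem} of Theorem \ref{ChartThm}. So $|u|\leq C(1+r)$ and $u=o(r)$. In view of \eqref{KeyEqn}, Lemma \ref{DecayLem} applies on $\Sigma$ with $\beta=\frac15$, and gives $|u|\leq Ce^{-|\ff|^2/5}$. Therefore
$$
|\hat u|+|\hat h|\leq Ce^{-c\rho^2}.
$$
As $(\varphi,\tau)\to(\varphi_0,0)$, Item \eqref{CenterItem} of Theorem \ref{ChartThm} shows that $uh\to\kappa^2$ pointwise on $\Gamma$. By dominated convergence,
$$
B_\Sigma[u,h]=(\hat u,\hat h)_\ff\to\int_\Gamma\kappa^2e^{|\ff_0|^2/4}\,d\mu_{\ff_0}>0.
$$
Thus, near $(\varphi_0,0)$, we have $(\hat u,\hat h)_\ff\geq c$ and $|(\hat h,w)_\ff|\leq C\Vert w\Vert$ for all $w\in W$.

By \eqref{KeyEqn} and Item \eqref{GreenItem} of Lemma \ref{FormLem}, $\hat u\in W$ and, for $w\in W$ and $a\in\Real$,
$$
q_\ff[w+a\hat u]=q_\ff[w]-(\partial_\tau\gamma)\left(2a(\hat h,w)_\ff+a^2(\hat h,\hat u)_\ff\right).
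$$
By Young's inequality, after adjusting the constants, the expression in large parentheses is at least $ca^2-C\Vert w\Vert^2$. We may assume that $C|\partial_\tau\gamma|\leq c_0/2$, where $c_0$ is as in \eqref{DefiniteEqn}. There are three cases.

If $\partial_\tau\gamma>0$, then for $w\in\mathcal{N}_0$,
$$
q_\ff[w+a\hat u]\leq-\frac{c_0}{2}\Vert w\Vert^2-c|\partial_\tau\gamma|a^2.
$$
So $\hat u\notin\mathcal{N}_0$, and $q_\ff$ is negative definite on $\mathcal{N}_0\oplus\Real\hat u$. Together with \eqref{SemicontEqn}, this gives $\ind(\ff)=\ind(\ff_0)+1$.

If $\partial_\tau\gamma<0$, then for $w\in\mathcal{P}_0$,
$$
q_\ff[w+a\hat u]\geq\frac{c_0}{2}\Vert w\Vert^2+c|\partial_\tau\gamma|a^2.
$$
So $\hat u\notin\mathcal{P}_0$, and $q_\ff$ is positive definite on $\mathcal{P}_0\oplus\Real\hat u$, which has codimension $\ind(\ff_0)$. Together with \eqref{SemicontEqn}, this gives $\ind(\ff)=\ind(\ff_0)$.

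If $\partial_\tau\gamma=0$, then $u$ is a nonzero element of $\mathcal{K}(\ff)$, and \eqref{SemicontEqn} gives $\ind(\ff)=\ind(\ff_0)$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{MainSec}
Let $\mathcal{U}$ and $\mathcal{V}$ be as in Theorem \ref{MainThm}. We first join two regular values by a transverse path. This is a standard fact due to Smale \cite{Smale}. We include the argument because $\mathcal{Y}$ is not separable.

\begin{lem}\label{PathLem}
Any two regular values of $\Pi|_{\mathcal{U}}$ are joined by a smooth path $\Phi\colon[0,1]\to\mathcal{V}$ such that
\begin{equation}\label{TransverseEqn}
\mathrm{Im}\,D\Pi([\ff])+\Real\,\Phi'(t)=\mathcal{Y}\quad\mbox{whenever }[\ff]\in\mathcal{U}\mbox{ and }\Pi([\ff])=\Phi(t).
\end{equation}
\end{lem}

\begin{proof}
Join the two values by a smooth path $\Phi_0$ in $\mathcal{V}$. Its preimage in $\mathcal{U}$ is compact, $\Pi$ is Fredholm, and surjectivity is an open condition. So there is a finite-dimensional subspace $\mathcal{E}\subset\mathcal{Y}$ with $\mathrm{Im}\,D\Pi+\mathcal{E}=\mathcal{Y}$ on an open neighborhood $\mathcal{U}'\subset\mathcal{U}$ of this preimage. The map $\Pi|_{\mathcal{U}}$ is proper, hence closed. Thus, for $e$ in a small open ball $\mathcal{B}\subset\mathcal{E}$ about $0$, the paths
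$$
\Phi_e(t)=\Phi_0(t)+t(1-t)e
$$
lie in $\mathcal{V}\setminus\Pi(\mathcal{U}\setminus\mathcal{U}')$. By the implicit function theorem,
$$
\set{(t,e,[\ff])\in(0,1)\times\mathcal{B}\times\mathcal{U}\colon\Pi([\ff])=\Phi_e(t)}
$$
is a smooth finite-dimensional manifold, and by properness it is $\sigma$-compact. By Sard's theorem its projection to $\mathcal{B}$ has a regular value $e$. At the points over $e$ we then have $\mathcal{E}\subset\mathrm{Im}\,D\Pi+\Real\,\Phi_e'(t)$. So $\Phi=\Phi_e$ satisfies \eqref{TransverseEqn} for $0<t<1$. It does so for $t=0,1$ because its endpoints are regular values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Join two regular values by a path $\Phi$ as in Lemma \ref{PathLem}. By \eqref{TransverseEqn} and properness,
$$
\mathcal{M}=\set{(t,[\ff])\in[0,1]\times\mathcal{U}\colon\Pi([\ff])=\Phi(t)}
$$
is a compact one-dimensional manifold, whose boundary consists of the points with $t\in\set{0,1}$. Call $(t,[\ff])\in\mathcal{M}$ \emph{degenerate} if $\nul(\ff)>0$. By \eqref{ImageEqn}, the degenerate points are exactly the zeros of the one-form $dt$ on $\mathcal{M}$, and none lies on the boundary. Following \cite{WhiteEI,BWDegree}, we orient $\mathcal{M}$ by two rules.
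\begin{enumerate}
\item[(a)] On the open set of nondegenerate points the index is locally constant, by \eqref{SemicontEqn}. Orient this set by the form $(-1)^{\ind(\ff)}\,dt$.
\item[(b)] Let $(t_0,[\ff_0])$ be degenerate. By \eqref{ImageEqn}, \eqref{TransverseEqn} and Item \eqref{RankItem} of Theorem \ref{ChartThm}, the vector $D_1G(\Phi(t_0),0)\Phi'(t_0)$ spans $\mathcal{K}_\vv$. So $\nul(\ff_0)=1$ and Section \ref{NullityOneSec} applies. Substituting $\varphi=\Phi(t)$, regard $F$ and $\gamma$ as functions of $(t,\tau)$. Then $\partial_t\gamma(t_0,0)\neq0$, and a neighborhood of our point in $\mathcal{M}$ is identified with an open arc of the plane curve $\set{\gamma=0}$. Take this arc so short that $\partial_t\gamma\neq0$ and Proposition \ref{IndexProp} hold along it. Then $\tau$ is a coordinate on the arc. Orient the arc by the form $(-1)^{\ind(\ff_0)}\,\partial_t\gamma\,d\tau$.
\end{enumerate}
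We check that these orientations agree wherever two of them are defined.

\smallskip
\emph{Nondegenerate points.} On an arc as in (b) we have $\partial_t\gamma\,dt+\partial_\tau\gamma\,d\tau=0$. So a point of the arc is nondegenerate exactly when $\partial_\tau\gamma\neq0$. At such a point, Proposition \ref{IndexProp} says that $(-1)^{\ind(\ff)-\ind(\ff_0)}$ is the sign of $-\partial_\tau\gamma$. Hence
$$
(-1)^{\ind(\ff)}\,dt=\frac{|\partial_\tau\gamma|}{(\partial_t\gamma)^2}\,(-1)^{\ind(\ff_0)}\,\partial_t\gamma\,d\tau,
$$
and rules (a) and (b) agree.

\smallskip
\emph{Degenerate points.} These need a separate argument, as they may fill an interval of $\mathcal{M}$; compare \cite[Lemma 7.3]{BWDegree}. Suppose that a degenerate point $(t,[\ff])$ lies on two arcs as in (b). Label the objects that belong to the two arcs by $i=1,2$, and evaluate them at this point. We regard all functions as functions on $\Sigma=\ff(\Gamma)$, and use the same unit normal $\nn$ for both arcs. As $\partial_{\tau_i}\gamma_i=0$, Proposition \ref{IndexProp} shows that the centers of both arcs have index $\ind(\ff)$, and that $B_\Sigma[u_i,h_i]>0$. It therefore suffices to prove that, at our point,
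\begin{equation}\label{CompareEqn}
B_\Sigma[u_1,h_1]\,\partial_t\gamma_1\,d\tau_1=B_\Sigma[u_2,h_2]\,\partial_t\gamma_2\,d\tau_2.
\end{equation}

Write $d\tau_2=\lambda\,d\tau_1$. As $dt=0$ at our point, $u_i$ is the normal velocity, with respect to the coordinate $\tau_i$, of the family of hypersurfaces parameterized by $\mathcal{M}$. Normal velocity does not depend on how the individual hypersurfaces are parameterized, so $u_1=\lambda u_2$. By \eqref{KeyEqn}, $L_\Sigma u_1=0$.

Let $y_i=\partial_tF_i\cdot\nn$. Differentiating Item \eqref{EquationItem} of Theorem \ref{ChartThm} in $t$ gives $L_\Sigma y_i=(\partial_t\gamma_i)h_i$. So $y=y_1-y_2$ satisfies
$$
L_\Sigma y=(\partial_t\gamma_1)h_1-(\partial_t\gamma_2)h_2=O(e^{-r^2/5}).
$$
The two parameterizations of $\Sigma$ are related by $F_2=F_1\circ\phi$, where $\phi$ fixes infinity, and $\partial_tF_1$ and $\partial_tF_2$ both have trace $\Phi'(t)$. By \eqref{TraceEqn}, $(\partial_tF_1)\circ\phi-\partial_tF_2=o(\rho)$, and so $y=o(r)$. Thus Item \eqref{GreenItem} of Lemma \ref{FormLem} applies to both $u_1$ and $y$, and the symmetry of $q_\ff$ gives
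$$
0=B_\Sigma[L_\Sigma u_1,y]=B_\Sigma[u_1,L_\Sigma y]=\partial_t\gamma_1\,B_\Sigma[u_1,h_1]-\lambda\,\partial_t\gamma_2\,B_\Sigma[u_2,h_2].
$$
This is \eqref{CompareEqn}.

\smallskip
\emph{The count.} We have shown that $\mathcal{M}$ is oriented. It is a finite union of circles and closed intervals, so the positive direction points inward at as many boundary points as it points outward. For $j=0,1$, let $e_j$ and $o_j$ be the numbers of points of even and of odd index with $t=j$. By rule (a), the positive direction points inward at $e_0+o_1$ points and outward at $o_0+e_1$ points. Therefore
$$
\deg(\Pi|_{\mathcal{U}},\Phi(0))=e_0-o_0=e_1-o_1=\deg(\Pi|_{\mathcal{U}},\Phi(1)),
$$
which proves the theorem.
\end{proof}

\end{document}
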